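\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\dbar}{\overline{\partial}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Singular sets on almost complex manifolds]{Singular sets and critical Sobolev regularity for the Monge-Amp\`{e}re equation on almost complex manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, on any almost complex manifold of real dimension $2n$, the singular set of a H\"older continuous solution to the complex Monge-Amp\`ere equation obeys a maximum principle. In particular, the solution is smooth near a point if and only if a strictly plurisubharmonic function touches it from below there. We deduce that continuous solutions in $W^{2,n(n-1)}$, or in $C^{1,\alpha}$ with $\alpha>1-\frac2n$, are smooth. An example of B\l ocki shows that neither exponent can be lowered. Applications include a Pogorelov-type theorem and interior estimates that require no control of the boundary data.
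\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the interior regularity of weak solutions to the complex Monge-Amp\`ere equation when the complex structure need not be integrable.

The model is the real equation $\det D^2u=1$. Its convex solutions can be singular, as Pogorelov discovered, but they are smooth wherever they are strictly convex, and by work of Caffarelli \cite{Ca} singularities propagate to the boundary. Urbas \cite{U} ruled them out in $C^{1,\alpha}$ for $\alpha>1-\frac2n$ and in $W^{2,p}$ for $p>\frac{n(n-1)}2$. Collins and Mooney \cite{CM} reached $p=\frac{n(n-1)}2$.

In $\mathbb{C}^n$, B\l ocki \cite{B} observed that
\begin{equation}\label{Blocki}
|z|^{2-\frac2n}(1+|w|^2),\qquad (z,w)\in\mathbb{C}^{n-1}\times\mathbb{C},
\end{equation}
has a smooth positive Monge-Amp\`ere density. B\l ocki and Dinew \cite{BD} proved that solutions in $W^{2,p}$ are smooth for $p>n(n-1)$. For $p=n(n-1)$, Collins and Mooney excluded analytic curves from the minimum set. They noted that smoothness did not follow, for want of a geometric description of the singular set. The flat case has recently seen much progress. The endpoint $p=n(n-1)$ is due to Wang, Wang and Zhou \cite{WWZ}, and the threshold $\alpha>1-\frac2n$ to Deng, Hu, Huang, Liu, Sheng and Zhang \cite{DHH}. Pogorelov-type estimates appear in \cite{CHS,HS,II}, and Hessian equations are treated in \cite{JLZ,Ly}.

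Now let $(X,J)$ be a smooth almost complex manifold of real dimension $2n\ge4$, with a smooth Hermitian metric. Write $Hu$ for the Hermitian form associated with $i\partial\dbar u$, and put $\Delta u=\tr Hu$. Given a smooth Hermitian form $\chi$ of any signature and a smooth $f>0$, we study
\begin{equation}\label{MA}
\det(\chi+Hu)=f^n,\qquad \chi+Hu\ge0 .
\end{equation}
A \emph{solution} is a continuous viscosity solution. Its \emph{singular set} $\Sigma$ is the complement of the largest open set on which it is $C^\infty$.

For $\chi=0$, Harvey and Lawson \cite{HL} solved the Dirichlet problem on strictly pseudoconvex domains with continuous data, and Pli\'s \cite{P} obtained smooth solutions for smooth data. Chu, Tosatti and Weinkove \cite{CTW} solved the equation on closed manifolds. These regularity results are global. The local arguments of \cite{JLZ,Ly,WWZ} start from the fact that a mollified subsolution is again a subsolution, which is lost when $J$ is not integrable.

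Our first result describes the singular set for arbitrary $J$.

\begin{thm}\label{MaxMain}
Let $u$ be a locally H\"older continuous solution of \eqref{MA}. Let $j\in\{0,1\}$, and let $\psi$ be a $C^2$ function with $j\chi+H\psi>0$ near a point $x_*\in\Sigma$. Then the restriction of $\psi-ju$ to $\Sigma$ does not have a local maximum at $x_*$.
\end{thm}

\begin{rem}
With $j=1$ we obtain a substitute for strict convexity: $u$ is smooth near $x$ if and only if some $C^2$ function $\psi$ with $\chi+H\psi>0$ touches $u$ from below at $x$. (For the forward implication take $\psi=u$.) With $j=0$ the theorem says that $\Sigma$ is pseudoconcave. Any positive H\"older exponent is allowed.
\end{rem}

Our second result says that the Nijenhuis tensor does not raise the critical exponents.

\begin{thm}\label{CritMain}
A solution of \eqref{MA} is smooth under either of the following conditions.
\begin{enumerate}
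\item $\Delta u\in L^{n(n-1)}_{loc}$, or more generally $\Delta u\in L^1_{loc}$ and $M^{n(n-1)}|\{\Delta u>M\}\cap K|\to0$ as $M\to\infty$ for each compact $K$.
\item $u\in C^1$ and, locally uniformly, $|Du(x)-Du(y)|=o(|x-y|^{1-\frac2n})$.
\end{enumerate}
\end{thm}

\begin{rem}
The function \eqref{Blocki} has Laplacian in weak $L^{n(n-1)}$, and it is $C^{1,1-2/n}$ (Lipschitz if $n=2$). Thus both conditions are sharp. Singular solutions exist for every $J$ (Remark \ref{Example}), although we do not prove that the exponents are optimal for each individual $J$.
\end{rem}

\begin{rem}
For $J$ integrable and $\chi=0$, the $L^{n(n-1)}$ statement is contained in \cite{WWZ} and (2) is contained in \cite{JLZ}. Our contribution is the removal of integrability. The proofs do not use the flat results.
\end{rem}

We now indicate the ideas. Suppose that $u$ is within $h$ of affine functions at scale $r$. Mollification then perturbs $Hu$ by an error of order $h/r$, while at critical regularity one can afford only $h$. We recover the missing factor of $r$ by averaging over ellipsoids and treating their shape as an additional variable in the maximum principle. At a maximum point the shape may be moved freely, and a suitable motion cancels the leading error. This is in the spirit of Krylov's method of quasiderivatives \cite{Kr}.

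To prove Theorem \ref{MaxMain} we also let the radius vary, as in the regularizations of Kiselman and Demailly \cite{Ki,De}. It is a power of a small parameter, with an exponent that depends on $\psi-ju$. As a result, the H\"older exponent of $u$ improves as $\psi-ju$ increases. Strictness comes from concavity of the barrier in the scale variable, in analogy with the method of Ishii and Lions \cite{IL}. The difference between $u$ and its averages is also the basic quantity in \cite{JLZ,Ly,WWZ}. For Theorem \ref{CritMain} we construct a test function $\psi$, following the strategy used by Lyu \cite{Ly} for real Hessian equations.

Section \ref{Preliminaries} develops the averaging procedure. The two theorems are proved in Sections \ref{MaxProof} and \ref{CritProof}, and Section \ref{Applications} contains applications.

\section{Preliminaries}\label{Preliminaries}

\subsection{Local Setup}
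Put
$$N=2n,\qquad p=n(n-1),\qquad \beta=2-\tfrac2n,\qquad \nu=\tfrac1{4n+8}.$$
We work in a coordinate ball $\overline B_2\subset\mathbb{R}^N=\mathbb{C}^n$, with a smooth unitary frame $\sigma(x)\in GL(N,\mathbb{R})$, so that $\sigma(x)iv=J\sigma(x)v$. After a linear change of coordinates and a constant rescaling of the metric, we may assume $|\sigma-I|\le\frac1{10}$. Matrix norms are Hilbert-Schmidt norms.

We use $\sigma$ to view Hermitian forms as forms on $\mathbb{C}^n$. Up to a fixed normalization,
$$Hw(v)=D^2w(\sigma v,\sigma v)+D^2w(\sigma iv,\sigma iv)+b_x(v)\cdot Dw,$$
where $b_x$ is an $\mathbb{R}^N$-valued Hermitian form, smooth in $x$ (see \cite{HL}). Unless we say otherwise, $c,C$ denote positive constants that depend only on $n,\sigma,b,\chi,f$. So does the small number $r_0\le\frac1{100}$. Base points lie in $\overline B_1$.

The viscosity conditions at a point where a $C^2$ function $w$ touches $u$ are as follows. If it touches from above, then $\chi+Hw\ge0$ and $\det(\chi+Hw)\ge f^n$. If it touches from below, then it is not a \emph{strict subsolution} there, by which we mean that $\chi+Hw>0$ and $\det(\chi+Hw)>f^n$.

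Let $W=\chi+Hu$. For every smooth field $S$ of positive Hermitian matrices,
\begin{equation}\label{Linear}
\tfrac1n\tr(SW)\ge(\det S)^{1/n}f
\end{equation}
in the viscosity sense. For linear elliptic operators with smooth coefficients, continuous viscosity subsolutions are distributional subsolutions \cite{I}. Hence $W$ is a nonnegative matrix-valued measure satisfying \eqref{Linear}. We set $\mu=\tr W$ and
\begin{gather*}
m(x,r)=r^{2-N}\mu(B_r(x)),\qquad I(x,r)=\int_0^rm(x,s)\frac{ds}s,\\
E(x,r)=\inf_{l\text{ affine}}\Big(\frac1{|B_r|}\int_{B_r(x)}|u-l|+r^{2-\nu/2}(1+|Dl|)\Big).
\end{gather*}
We omit $x$ when it is fixed.

\begin{lem}\label{Excess}
We have $m(r)\le CE(2r)$. Moreover, with $\gamma=2-\frac34\nu$,
$$E(r)\le C\Big(\frac rR\Big)^\gamma E(R)+C\int_r^R\Big(\frac rs\Big)^\gamma m(s)\frac{ds}s\qquad\text{for } r\le R\le4r_0 .$$
\end{lem}

\begin{proof}
For the first bound, test $\mu=\Delta(u-l)+\Delta l+\tr\chi$ against a cutoff function.

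Next let $w$ be the Green potential solving $\Delta w=\mu$ in $B_r(x)$. The mean of $|w|$ is at most $Cm(r)$. If $l$ realizes $E(r)$, then $v=u-w-l$ solves $\Delta v=-\tr\chi-\Delta l$. Interior estimates give $r|Dv|+r^2|D^2v|\le C(E(r)+m(r))$ in $B_{r/2}(x)$. Adding to $l$ the tangent plane of $v$ at $x$, we find
$$E(\theta r)\le C\theta^{2-\nu/2}E(r)+C\theta^{-N}m(r)\qquad(0<\theta\le\tfrac12).$$
Fix $\theta$ so that the first coefficient is at most $\theta^\gamma$. Now iterate from the radius $R/2$, using $m(s)\le C\int_s^{2s}m(t)\,dt/t$.
\end{proof}

We also need a strict form of the concavity of $\log\det$.

\begin{lem}\label{Gap}
Let $W_\pm$ be positive Hermitian matrices with mean $\overline W$, and assume $|\tr W_+-\tr W_-|\ge2\delta\tr\overline W$ for some $\delta\ge 0$. Then $\delta<1$ and
$${\det}^{1/n}\,\overline W\ge\Big(1+\frac{\delta^2}{2n}\Big)\min_\pm{\det}^{1/n}W_\pm .$$
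\end{lem}

\begin{proof}
The eigenvalues $d_k$ of $\frac12(W_+-W_-)$ relative to $\overline W$ satisfy $\delta\le\max|d_k|<1$, and $\det W_+\det W_-=(\det\overline W)^2\prod(1-d_k^2)$.
\end{proof}

\subsection{Averages over Ellipsoids}
Let $\phi$ be the probability density proportional to $\exp(-1/(1-|\xi|^2))$ on the unit ball. Define
$$\tilde\phi(\xi)=\int_{|\xi|}^\infty s\phi(s)\,ds,\qquad \kappa=-\operatorname{div}(\xi\tilde\phi)=|\xi|^2\phi-N\tilde\phi,\qquad \phi_\pm=\phi\pm\frac{\kappa}{2N+2}.$$
Since $\tilde\phi\le\phi$ and $\int\kappa=0$, the $\phi_\pm$ are radial probability densities.

Given $r\le r_0$ and a real $N\times N$ matrix $Z$ with $|Z|\le\frac1{10}$, put $P=\sigma(x)(I+Z)$ and $\langle g,\rho\rangle=\int g(x+rP\xi)\rho(\xi)\,d\xi$. For distributions $g$ this is understood by duality. Let
$$U(x,r,Z)=\langle u,\phi\rangle,\qquad V(x,r,Z)=U(x,r,Z)-u(x).$$
We omit $Z$ when it is zero. The function $U$ is smooth. The average reproduces affine functions, so
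\begin{equation}\label{ZDer}
|D_ZU|+|D_Z^2U|\le CE(x,2r).
\end{equation}
Let $\Delta_Pu=\tr(P^TD^2u\,P)$, with $P$ frozen. Since $\xi\phi=-D\tilde\phi$, integration by parts gives
\begin{equation}\label{RDer}
rU_r=r^2\langle\Delta_Pu,\tilde\phi\rangle,\qquad r^2U_{rr}-rU_r=r^2\langle\Delta_Pu,\kappa\rangle .
\end{equation}
As functions of $\xi$, the leading coefficients of $\Delta_P-\Delta$ are $O(|Z|+r)$ in $C^2$. Subtracting an affine function from $u$ and integrating by parts, we get
\begin{equation}\label{Freeze}
r^2|\langle\Delta_Pu-\mu,\rho\rangle|\le C(|Z|+r^{\nu/2})E(x,2r),\qquad \rho\in\{\tilde\phi,\kappa\}.
\end{equation}

\begin{lem}\label{OnePoint}
For $r\le r_0$ we have
\begin{equation}\label{Potential}
cI(r/2)-Cr^{\nu/2}E(4r)\le V(r)\le CI(2r)+Cr^{\nu/2}E(4r).
\end{equation}
Furthermore, let $0<r_1\le R\le r_0$, and let $G>0$ be nondecreasing on $[r_1,R]$ with $G(r)/r^{2-\nu}$ nonincreasing. If $V(x,r)\le G(r)$ on $[r_1,R]$ and $E(x,4R)\le G(R)$, then $E(x,4r)\le CG(r)$ on $[r_1,R]$.
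\end{lem}

\begin{proof}
We have $cm(s/2)\le s^2\langle\mu,\tilde\phi\rangle\le Cm(2s)$ at radius $s$. By Lemma \ref{Excess},
$$\int_\eps^rE(2s)\frac{ds}s\le CE(4r)+C\int_{\eps/2}^{r/2}m(s)\frac{ds}s .$$
Integrate the first identity in \eqref{RDer} from $\eps$ to $r$ and use \eqref{Freeze}. The last integral above appears with a factor $Cr^{\nu/2}$, so it can be absorbed. Letting $\eps\to0$ gives \eqref{Potential}.

Let $Y=\sup_{[r_1,R]}E(4r)/G(r)<\infty$. By \eqref{Potential},
$$m(s)\le CI(2s)\le C(1+r_0^{\nu/2}Y)G(4s)\qquad\text{for } r_1\le4s\le R.$$
For $R/4\le s\le2R$ we have $m(s)\le CG(R)$. Since $\gamma>2-\nu$, Lemma \ref{Excess} gives $Y\le C(1+r_0^{\nu/2}Y)$. This bounds $Y$ when $r_0$ is small.
\end{proof}

\subsection{Moving the Ellipsoids}
Let $a$ be a complex linear functional on $\mathbb{C}^n$ with $r|a|\le\frac12$, and put $k=r(I+Z)\xi$. For $\rho\in\{\phi,\phi_+,\phi_-\}$ define the Hermitian form
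$$W^a_\rho(v)=\int W(x+\sigma(x)k)\big(v+a(v)k\big)\,\rho(\xi)\,d\xi .$$
The map $v\mapsto v+a(v)k$ is complex linear, and is within $Cr|a|$ of the identity. Pair $W^a_\rho$ with constant positive matrices of determinant one, apply \eqref{Linear}, and take the infimum. This shows that $W^a_\rho>0$ and gives the first of the relations
\begin{equation}\label{AvgDet}
{\det}^{1/n}W^a_\rho\ge f(x)-C(r^2+r|a|),\qquad \tr W^a_\rho=(1+O(r|a|))\langle\mu,\rho\rangle .
\end{equation}
The second follows from $W\ge0$.

The following computation is the heart of the paper.

\begin{lem}\label{Moving}
Fix $x_0$, $r$, $a$ as above and $|Z_0|<\frac1{10}$. There is a smooth matrix function $Z(x)$ near $x_0$, with $Z(x_0)=Z_0$ and $|H(|Z|^2)(x_0)|\le C$, that has the following property. Let $\tau$ be any $C^2$ function such that $e^\tau=r$ and $d\tau(\sigma v)=\operatorname{Re}a(v)$ at $x_0$. Then $w(x)=U(x,e^{\tau(x)},Z(x))$ satisfies, at $x_0$ and for $|v|=1$,
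$$\big|(\chi+Hw)(v)-W^a_\phi(v)-rU_r\,H\tau(v)\big|\le CE(x_0,2r)\big(1+|a(v)|+r^{\nu/2}|a(v)|^2\big).$$
\end{lem}

\begin{proof}
Let $Q(x)$ be the affine matrix function with $Q(x_0)=I+Z_0$ whose derivative is determined by
\begin{equation}\label{Motion}
D_{\sigma v}(\sigma Q)\,\xi=(D_{\sigma Q\xi}\,\sigma)\,v\quad\text{at }x_0,\qquad\text{for all } v,\xi .
\end{equation}
Then $|DQ|\le C$. Choose a real quadratic polynomial $\vartheta$ with $\vartheta=0$, $d\vartheta(\sigma v)=\operatorname{Im}a(v)$ and $H\vartheta=0$ at $x_0$. Set
$$Z=e^{i\vartheta}(Q-I)e^{-i\vartheta}.$$
Since $|Z|=|Q-I|$, the bound on $H(|Z|^2)$ holds.

Let $\theta=\tau-\log r+i\vartheta$. As $\phi$ is radial,
$$w(x)=\int u(\Phi_\xi(x))\phi(\xi)\,d\xi,\qquad \Phi_\xi(x)=x+r\sigma(x)e^{\theta(x)}Q(x)\xi .$$
From now on derivatives of $\Phi_\xi$ are taken at $x_0$. Write $\sigma_0=\sigma(x_0)$, $y=x_0+\sigma_0k$ and $v'=v+a(v)k$. The error bounds below also hold for two derivatives in $\xi$.

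By \eqref{Motion} and Taylor's formula,
\begin{equation}\label{First}
D\Phi_\xi(\sigma_0v)=\sigma_0v+(D_{\sigma_0k}\sigma)v+\sigma_0a(v)k=\sigma(y)v'+O\big(r^2(1+|a(v)|)\big).
\end{equation}
The same holds for $iv$, and $(iv)'=iv'$. Since $a(v)^2+a(iv)^2=0$, we have $H(e^\theta)=H\tau$ at $x_0$. Applying $H$ to each component of $\Phi_\xi$, we obtain
$$H\Phi_\xi(v)=b_{x_0}(v)+H\tau(v)\,\sigma_0k+R_0,$$
where $R_0$ is linear in $\xi$ and of size $O(r(1+|a(v)|))$. Expanding $b_y(v')$, we rewrite this as
\begin{equation}\label{Second}
H\Phi_\xi(v)=b_y(v')+H\tau(v)\,\sigma_0k+R_1+R_2 .
\end{equation}
Here $R_1$ has the same properties as $R_0$, and $R_2=O(r^2(1+|a(v)|)^2)$.

The chain rule, \eqref{First} and \eqref{Second} give
$$Hw(v)=\int Hu(y)(v')\,\phi\,d\xi+rU_r\,H\tau(v)+\int\big(R_3\cdot D^2u(y)+(R_1+R_2)\cdot Du(y)\big)\phi\,d\xi,$$
with $R_3=O(r^2(1+|a(v)|))$. The coefficients do not depend on $u$, so this identity extends from smooth to continuous $u$ by approximation.

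In the last integral write $u=(u-l)+l$, where $l$ realizes $E=E(x_0,2r)$. Integration by parts in $\xi$ bounds the contribution of $u-l$ by $CE(1+|a(v)|)$. Since $R_1$ is odd in $\xi$, the contribution of $l$ is at most $Cr^2|Dl|(1+|a(v)|)^2$. For the same reason,
$$\int\chi(y)(v')\,\phi\,d\xi=\chi(x_0)(v)+O\big(r^2(1+|a(v)|)^2\big).$$
Finally, $r^2(1+|Dl|)\le Cr^{\nu/2}E$.
\end{proof}

The case $a=0$ gives a regularization with the loss that we can afford.

\begin{lem}\label{Regularize}
Assume $E(x,4r)\le C_1h$ for $x$ in an open set. On this set there is a smooth $\tilde U$ with $U(\cdot,r)\le\tilde U\le U(\cdot,r)+h/4$, such that at each point
$$\chi+H\tilde U\ge\overline W-ChI$$
for some $\overline W>0$ with ${\det}^{1/n}\,\overline W\ge f-Cr^2$ and $\tr\overline W\le Ch/r^2$. The constants multiplying $h$ depend also on $C_1$.
\end{lem}

\begin{proof}
Let $\tilde U(x)=\max_{|Z|\le1/10}\big(U(x,r,Z)-\Lambda h|Z|^2\big)$. If $\Lambda$ is large depending on $C_1$, then by \eqref{ZDer} this expression is uniformly concave in $Z$, and its maximizer satisfies $|Z|\le C/\Lambda$. Thus $\tilde U$ is smooth and lies in the stated range.

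Let $Z_0$ be the maximizer at $x_0$, and apply Lemma \ref{Moving} with $a=0$ and constant $\tau$. Then $w-\Lambda h|Z(x)|^2$ touches $\tilde U$ from below at $x_0$. We may take $\overline W=W^0_\phi$, by \eqref{AvgDet} and Lemma \ref{Excess}.
\end{proof}

\subsection{A Convex Barrier}
Let $\mathcal H^2_\infty$ denote two-dimensional Hausdorff content. The next construction is that of \cite[Lemma 3.2]{Ly}.

\begin{lem}\label{Barrier}
Let $S\subset\overline B_d(x_0)\subset\overline B_1$ be compact, with $\mathcal H^2_\infty(S)\le\delta d^2$ and $\delta>0$ small. There is a smooth function $\omega$ on $\overline B_d(x_0)$ with $|\omega|\le C\sqrt\delta\,d^2$, and with $H\omega\ge cI$ on $S$.
\end{lem}

\begin{proof}
Let $\pi$ be the projection to a real coordinate $2$-plane. On the disc of radius $2d$ about $\pi x_0$, choose a smooth $g>0$ with $g\ge1$ on $\pi S$ and $\int g\le C\delta d^2$. The problem $\det D^2\omega_\pi=g$ with zero boundary values has a smooth convex solution \cite{CNS}. By Alexandrov's estimate and convexity, $|\omega_\pi|+d|D\omega_\pi|\le C\sqrt\delta\,d^2$ on the concentric disc of radius $d$.

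Put $\omega=\sum_\pi\omega_\pi\circ\pi$. For each unit $v$, some $\pi$ satisfies $|\det(\pi\sigma v,\pi\sigma iv)|\ge c$. The arithmetic-geometric mean inequality then gives $H\omega(v)\ge2c-C|D\omega|\ge c$ on $S$.
\end{proof}

\section{Proof of Theorem \ref{MaxMain}}\label{MaxProof}
We first show that solutions which are nearly $C^{1,1}$ are smooth. In this range the shape of the ellipsoids need not be optimized.

\begin{lem}\label{Final}
If a solution is $C^{1,1-2\nu}$ near a point, then it is smooth near that point.
\end{lem}

\begin{proof}
Here constants may depend on $u$. Take $Z=0$ and use the variable $t=r^2$. Write $\overline W=W^0_\phi$ and $W_\pm=W^0_{\phi_\pm}$. The maps $x\mapsto x+r\sigma(x)\xi$ are within $Cr$ of the identity in $C^2$. Subtracting the tangent plane of $u$ and integrating by parts, we obtain $|V|\le Ct^{1-\nu}$, $\tr\overline W\le Ct^{-\nu}$, and
\begin{equation}\label{Crude}
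\chi+HU=\overline W+O(t^{1/2-\nu}),\qquad 4tU_{tt}=\langle\mu,\kappa\rangle+O(t^{1/2-\nu}).
\end{equation}
For the last relation we used \eqref{RDer}, the H\"older continuity of $Du$, and $\int\kappa=0$. By \eqref{AvgDet}, $\overline W\ge ct^{(n-1)\nu}I$.

Fix small $d,t_1>0$. For $x_1$ near the given point, let
$$\Psi(x,t)=K\big(t-t^{9/8}+|x-x_1|^2t^{1-\nu}\big)\quad\text{on }\overline B_d(x_1)\times[0,t_1].$$
For $K$ large, $V\le\Psi$ on the whole boundary of this cylinder. Suppose that $V-\Psi$ has a positive maximum. At the maximum point $tU_{tt}\le-\frac9{64}Kt^{1/8}$. By \eqref{Crude}, Lemma \ref{Gap} applies with $\delta=cKt^{1/8+\nu}$. Since $\frac12-n\nu=\frac14+2\nu$,
$$\chi+H(U-\Psi)\ge(1-CKt^{1/2-n\nu})\overline W\ge(1-C\delta^2/K)\overline W .$$
Also ${\det}^{1/n}\,\overline W\ge(1+\delta^2/2n)(f-Ct)$ and $t\le C\delta^2/K^2$. For $K$ large, $U-\Psi$ is therefore a strict subsolution at this point. After a vertical translation it touches $u$ from below, which is impossible.

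Hence $V(x_1,t)\le Kt$, uniformly in $x_1$. As $t\to0$, the quotient $V/t$ converges in distributions to a positive multiple of $\tr(\sigma^TD^2u\,\sigma)$. It follows that $\mu$ is bounded. Thus $u\in W^{2,q}_{loc}$ for all $q<\infty$, equation \eqref{MA} holds almost everywhere, and $W$ stays in a compact set of positive matrices. So $u$ is a strong solution, and hence a viscosity solution, of
$$\min_{S\in\mathcal S}\tfrac1n\tr\big(S(\chi+Hu)\big)=f,$$
where $\mathcal S$ is a compact set of positive matrices of determinant one. Regard the terms involving $Du$ as given. This is then a concave, uniformly elliptic equation with H\"older coefficients. Its solutions are $C^{2,\alpha}$ for some $\alpha>0$, by the Evans-Krylov theorem and Caffarelli's perturbation theorem \cite[Chapters 6 and 8]{CC} (compare \cite{TWWY}). Schauder theory completes the proof.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{MaxMain}}]
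Suppose that $\eta=\psi-ju$ has a local maximum on $\Sigma$ at $x_*=0$. Subtract a constant and a small multiple of $|x|^2$ from $\psi$. On a small closed ball $B$ centered at $0$ we may then assume that
$$j\chi+H\psi\ge\lambda I,\qquad \max_{\Sigma\cap B}\eta=\eta(0)=0,\qquad \eta\le-2\eta_0\ \text{ on }\Sigma\cap\partial B,$$
with $\lambda,\eta_0>0$. Let $u\in C^\alpha(\overline B_2)$ with $0<\alpha<1$. In this proof constants may also depend on $u,\psi,\alpha$ and $B$. They do not depend on the parameters $A$ and $\eps$ below unless we indicate it.

\smallskip
\emph{Step 1: the barrier.} For large $A$, let
$$\zeta(t)=-\frac2\alpha+\Big(\frac2\alpha-\frac1{2-3\nu/2}\Big)e^{At}.$$
Then $\zeta''=A\zeta'>0$ and $\zeta(-\eta_0)\le-1/\alpha$. Define $\eta_1>0$ by $\zeta(\eta_1)=-1/(2-\nu)$, and put $D=\{x\in B:\eta(x)\le\eta_1\}$. For $x\in D$ and $0<s\le s_0=r_0^2$, set
$$r(x,s)=s^{-\zeta(\eta(x))},\qquad\text{so that}\qquad s^{2/\alpha}\le r(x,s)\le s^{1/2}.$$
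Let $g(s)=s+\eps s^{\alpha/4}$ with $\eps>0$. For a small $z_0>0$ to be chosen, let
$$K=\sup\left\{\frac{V(x,r(x,s),Z)}{g(s)\,(1+|Z|^2/z_0^2)}\ :\ x\in D,\ 0<s\le s_0,\ |Z|\le z_0\right\}.$$

We claim that, for a suitable $A$, the number $K$ is bounded independently of $\eps$. Granting this, let $\eps\to0$. Since $-1/\zeta(0)>2-2\nu$, we get $V(x,r)\le C_Ar^{2-2\nu}$ for $x$ near $0$ and all small $r$. By Lemma \ref{OnePoint} the same bound holds for $E$. Campanato's characterization of H\"older spaces gives $u\in C^{1,1-2\nu}$ near $0$. Lemma \ref{Final} then shows that $0\notin\Sigma$, a contradiction.

Suppose then that $K$ is large. Below, $o(1)$ denotes a quantity that tends to zero as $K\to\infty$ with $A$ fixed, uniformly in $\eps$. Since $|V|\le Cr^\alpha\le Cs^{\alpha/2}$, the supremum is attained at some $(x_0,s,Z_0)$. As $Ks\le Cs^{\alpha/2}$, we have $s=o(1)$.

The point $x_0$ is interior to $D$. Indeed, the compact set $\partial D\cap\{\eta\ge-\eta_0\}$ misses $\Sigma$, so $|V|\le C_Ar^2\le C_As$ there. On the rest of $\partial D$ we have $r\le s^{1/\alpha}$, and hence $|V|\le Cs$.

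\smallskip
\emph{Step 2: the scale and shape variables.} Write $r=r(x_0,s)$ and $h=Kg(s)$, so that $h\le Cs^{\alpha/2}$. With $x_0$ fixed, regard $g$ as a function of the radius. It is a positive combination of two powers, whose exponents lie in $[\alpha^2/8,\,2-\nu]$. Lemma \ref{OnePoint} applies to $G=Kg$ when $K$ is large, and gives
\begin{equation}\label{EBound}
E(x_0,4r)\le Ch .
\end{equation}
By \eqref{ZDer},
$$h(1+|Z_0|^2/z_0^2)=V(x_0,r,Z_0)\le V(x_0,r,0)+C|Z_0|h\le h(1+C|Z_0|).$$
Thus $|Z_0|\le Cz_0^2<z_0$ if $z_0$ is small. The first and second derivative tests in the radius give
\begin{equation}\label{ScaleTest}
ch\le rU_r\le4h,\qquad r^2U_{rr}-rU_r\le-ch .
\end{equation}
Here we used that $(r^2\partial_r^2-r\partial_r)r^e=e(e-2)r^e$. The constants so far are independent of $z_0$. We now fix $z_0$ so small that \eqref{RDer}, \eqref{Freeze} and \eqref{EBound} imply
\begin{equation}\label{Oscillation}
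|\langle\mu,\kappa\rangle|\ge ch/r^2\ge c\langle\mu,\phi\rangle .
\end{equation}

\smallskip
\emph{Step 3: a test function.} Put
$$L=|\log s|\,\zeta'(\eta(x_0)),\qquad \varrho=rU_r\,L>0.$$
For fixed $A$, the number $L$ is comparable to $|\log s|$. Hence $1/L$, $\varrho$, $r^\alpha L$ and $r^{\nu/2}L$ are all $o(1)$. Consider
$$F(x,Z,y)=U\big(x,s^{-\zeta(\psi(x)-jy)},Z\big)-y-h(1+|Z|^2/z_0^2).$$
We have $F(x,Z,u(x))\le0$ near $(x_0,Z_0)$. At that point equality holds and $F_y=-1-j\varrho<0$. The equation $F=0$ therefore defines a $C^2$ function $y=Y(x,Z)$. Since $u$ is continuous, $Y(x,Z)\le u(x)$ nearby, with equality at $(x_0,Z_0)$. At this point
$$D_ZY=0,\qquad (1+j\varrho)D_xY=D_xU+\varrho D\psi=O(r^{\alpha-1}).$$
Define the complex linear functional $a$ by $\operatorname{Re}a(v)=L\,(D\psi-jD_xY)\cdot\sigma v$ at this point. Then $r|a|=o(1)$.

Let $Z(x)$ be given by Lemma \ref{Moving}, and set
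$$\underline u(x)=Y(x,Z(x)),\qquad \tau(x)=|\log s|\,\zeta\big(\psi(x)-j\underline u(x)\big).$$
The function $\underline u$ touches $u$ from below at $x_0$. Because $D_ZY=0$, the function $\tau$ satisfies the hypotheses of Lemma \ref{Moving}. By construction,
$$\underline u=U(x,e^{\tau},Z(x))-h(1+|Z(x)|^2/z_0^2),$$
and at $x_0$ we have
$$H\tau(v)=L\,(H\psi-jH\underline u)(v)+\frac AL|a(v)|^2 .$$

\smallskip
\emph{Step 4: the contradiction.} Apply Lemma \ref{Moving}, and add $j\varrho(\chi+H\underline u)$ to both sides. Using \eqref{EBound} and \eqref{ScaleTest}, we find for $|v|=1$ that
\begin{align*}
(1+j\varrho)(\chi+H\underline u)(v)\ge W^a_\phi(v)&+ch\Big(\lambda L+\frac AL|a(v)|^2\Big)\\
&-Ch\big(1+|a(v)|+r^{\nu/2}|a(v)|^2\big).
\end{align*}
The constants $c,C$ here do not depend on $A$. Half of the middle term is at least $ch\sqrt{\lambda A}\,|a(v)|$, and we fix $A$ so that this exceeds $Ch|a(v)|$. The other half absorbs the remaining errors, since $1/L$ and $r^{\nu/2}L$ are $o(1)$. Therefore
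$$(1+j\varrho)(\chi+H\underline u)\ge W^a_\phi .$$

By \eqref{AvgDet} and \eqref{Oscillation}, Lemma \ref{Gap} applies to $W^a_{\phi_\pm}$ with $\delta\ge c$. It gives ${\det}^{1/n}W^a_\phi\ge(1+c)(f(x_0)-o(1))$. As $\varrho=o(1)$, the function $\underline u$ is a strict subsolution at $x_0$ once $K$ exceeds a bound independent of $\eps$. This is impossible, and the claim follows.
\end{proof}

\section{Proof of Theorem \ref{CritMain}}\label{CritProof}
Theorem \ref{MaxMain} reduces regularity to smallness at a single scale.

\begin{lem}\label{OneScale}
There is $\eps_0>0$ with the following property. Let $u$ be a locally H\"older continuous solution, and assume that for some $R\le r_0$,
$$V(x,R)\le\eps_0R^\beta\quad\text{and}\quad E(x,4R)\le\eps_0R^\beta\qquad\text{for all }x\in B_{1/2}.$$
Then $u$ is smooth near $0$.
\end{lem}

\begin{proof}
Let $\tilde U$ be given by Lemma \ref{Regularize} with $h=\eps_0R^\beta$. By \eqref{Potential}, $|\tilde U-u|\le C_2h$ for some constant $C_2$. Since $(2-\beta)(n-1)=\beta$, the matrices $\overline W$ in that lemma satisfy
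$$\overline W\ge c(h/R^2)^{1-n}I=c\,\eps_0^{-n}hI .$$
Hence $\psi=\tilde U-48C_2h|x|^2$ satisfies $\chi+H\psi>0$ if $\eps_0$ is small. The function $\psi-u$ is larger at $0$ than anywhere on $\partial B_{1/4}$. If $0\in\Sigma$, its maximum over $\Sigma\cap\overline B_{1/4}$ contradicts Theorem \ref{MaxMain}.
\end{proof}

Next we show that $V$ cannot be large without being large on a two-dimensional set. Fix $q=p-\frac12$, and note that $(N-2)/q\le\frac43$.

\begin{lem}\label{Spread}
Assume $\mu\in L^q(B_2)$. Let $G$ be as in Lemma \ref{OnePoint} on $[r_1,r_0]$, and let
$$\Theta=\max\Big\{(1-|x|)^2\,\frac{V(x,r)}{G(r)}\ :\ x\in\overline B_1,\ r_1\le r\le r_0\Big\}.$$
Assume $\Theta\,G(r_0)\ge\sup_xE(x,4r_0)$. Let $(x_0,r)$ be a maximum point, and put $d=1-|x_0|$ and $T=V(x_0,r)/r^2$. Then
$$\int_{B_2\cap\{\mu>cT\}}(\mu/T)^q\ge c\,d^2r^{N-2}.$$
\end{lem}

\begin{proof}
Write $h=Tr^2$. For $x\in B_{d/2}(x_0)$ and $s\in[r_1,r_0]$ we have $V(x,s)\le4hG(s)/G(r)$. So $E(x,4r)\le Ch$ on this ball by Lemma \ref{OnePoint}. In particular $r^2\le Ch$. Let $\tilde U$ be given by Lemma \ref{Regularize}, and set
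$$S=\{x\in\overline B_{d/4}(x_0):V(x,r)\ge h/4\}.$$

We claim that $\mathcal H^2_\infty(S)\ge cd^2$. Otherwise, Lemma \ref{Barrier} provides $\omega$ with $\delta$ as small as we like. For a large constant $A$, the function
$$w=\tilde U+\frac h{d^2}\big(A\omega-96|x-x_0|^2\big)$$
is a strict subsolution at every point of $S$. Choose $\delta$ so that $A|\omega|\le d^2/4$. Then $w-u\ge3h/4$ at $x_0$, while $w-u<0$ on $\partial B_{d/4}(x_0)$. So $w-u$ has an interior maximum. At that point $\tilde U-u\ge h/2$, so the point lies in $S$. This contradicts the viscosity condition and proves the claim.

Now let $x\in S$. By \eqref{Potential}, $I(x,2r)\ge ch$, provided $r_0$ is small. Let $\mu'$ be the restriction of $\mu$ to $\{\mu>c'T\}$. For small $c'$ it follows that
\begin{equation}\label{Riesz}
\int_0^{2r}s^{1-N}\int_{B_s(x)}\mu'\,dy\,ds\ge cTr^2 .
\end{equation}
Suppose that $\int_{B_s(x)}(\mu'/T)^q\le\theta r^{N-2}s^2$ for all $s\le2r$. By H\"older's inequality, the left side of \eqref{Riesz} is then at most
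$$C\theta^{1/q}T\int_0^{2r}s\,(r/s)^{(N-2)/q}\,ds\le C\theta^{1/q}Tr^2 .$$
For a small constant $\theta$ this is impossible. Thus each $x\in S$ is the center of a ball on which the opposite inequality holds. The Vitali covering lemma gives $r^{N-2}\mathcal H^2_\infty(S)\le C\int_{B_2}(\mu'/T)^q$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{CritMain}}]
It is enough to prove smoothness near the center of the chart. Under condition (2), both $V(x,R)$ and $E(x,4R)$ are $o(R^\beta)$ uniformly in $x$, so Lemma \ref{OneScale} applies.

Assume (1). Let $q'=(N-2)/\nu$, which exceeds $p$, and put
$$\Phi_M(y)=M^p\min\{(y/M)^q,\ (y/M)^{q'}\}.$$
By the layer cake formula, $\int_{B_2}\Phi_M(\mu)$ is at most
$$C\int_0^\infty\min\{(y/M)^{q-p},(y/M)^{q'-p}\}\ y^p\,|B_2\cap\{\mu>y\}|\ \frac{dy}y ,$$
which tends to zero as $M\to\infty$. We shall use only that
\begin{equation}\label{Liminf}
\mu\in L^q(B_2),\qquad \liminf_{M\to\infty}\int_{B_2}\Phi_M(\mu)=0 .
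\end{equation}

First take $G(r)=r^{1/2}$ in Lemma \ref{Spread}. Either $\Theta\le C\sup_xE(x,4r_0)$, or
$$\Theta=d^2Tr^{3/2}\le Cd^{2-2/q}\,r^{3/2-(N-2)/q}\|\mu\|_{L^q}\le C\|\mu\|_{L^q}.$$
Let $r_1\to0$. Lemma \ref{OnePoint} and Campanato's characterization give
\begin{equation}\label{Holder}
\|u\|_{C^{1/2}(B_{1/4})}\le C\big(1+\|u\|_{L^\infty(B_2)}+\|\mu\|_{L^q(B_2)}\big).
\end{equation}
Since the chart was arbitrary, $u$ is locally H\"older continuous.

Next let $M\to\infty$ along a sequence realizing \eqref{Liminf}. Put $R=M^{-n/2}$, so that $M^pR^{N-2}=1$, and take
$$r_1=R,\qquad G(r)=R^\beta(r/R)^{2-\nu}.$$
Note that $G(r_0)\to\infty$. We claim that $\Theta\to0$. If not, Lemma \ref{Spread} applies along a subsequence on which $\Theta$ is bounded away from zero, and
$$T=\Theta\,d^{-2}M(R/r)^\nu .$$
Since $\Phi_M(y)/y^q$ is nondecreasing, $\nu q'=N-2$ and $d\le1$, we obtain
$$\int_{B_2}\Phi_M(\mu)\ge c\,\Phi_M(T)\,d^2r^{N-2}\ge c\min\{\Theta^q,\Theta^{q'}\}\,M^pR^{N-2}.$$
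This contradicts \eqref{Liminf}.

Given $\eps>0$, we therefore have $V(x,r)\le\eps G(r)$ on $B_{1/2}\times[R,r_0]$ and $E(x,4r_0)\le\eps G(r_0)$, far enough along the sequence. Lemma \ref{OnePoint} gives $E(x,4R)\le C\eps R^\beta$ on $B_{1/2}$, and we conclude by Lemma \ref{OneScale}.
\end{proof}

\begin{rem}
Condition \eqref{Liminf} also holds if $\mu^p/\log(2+\mu)$ is integrable. To see this, integrate $\int\Phi_M(\mu)$ against the infinite measure $dM/(M\log M)$ on $[2,\infty)$. This is a complex counterpart of the logarithmic Orlicz refinement obtained for the real equation in \cite{CM}.
\end{rem}

\section{Applications}\label{Applications}
The first application is an analogue of Pogorelov's interior regularity theorem. It requires no regularity of the boundary.

\begin{cor}
Let $\Omega\subset\subset X$ be open, and let $u\in C(\overline\Omega)$ be a locally H\"older continuous solution of \eqref{MA} in $\Omega$. Suppose that $\psi\in C^2(\Omega)\cap C(\overline\Omega)$ satisfies $\chi+H\psi>0$ in $\Omega$ and $\psi\le u$ on $\partial\Omega$. Then $u$ is smooth in $\{u<\psi\}$.

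In particular, $u\in C^\infty(\Omega)$ if $\chi=0$, $u=0$ on $\partial\Omega$, and there is a $C^2$ strictly plurisubharmonic function near $\overline\Omega$.
\end{cor}

\begin{proof}
If $\Sigma$ met $\{u<\psi\}$, then $\psi-u$ would attain a positive maximum on $\Sigma$, contrary to Theorem \ref{MaxMain}. In the second statement $u<0$ in $\Omega$, since $\Delta u\ge nf>0$. Take $\psi=\eps(\rho-\max_{\overline\Omega}\rho)$ with $\rho$ strictly plurisubharmonic, and let $\eps\to0$.
\end{proof}

Singular sets are at least as large as pseudoholomorphic curves.

\begin{cor}
Let $u$ be a locally H\"older continuous solution and let $x\in\Sigma$. Then $\mathcal H^2_\infty(\Sigma\cap\overline B_d(x))\ge cd^2$ for small $d$. If $\Sigma$ is contained near $x$ in a $C^2$ submanifold $Y$, then $T_xY$ contains a complex line. In particular, wherever $\Sigma$ is a $C^2$ real surface, it is a $J$-holomorphic curve.
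\end{cor}

\begin{proof}
If the content is too small, take $\omega$ from Lemma \ref{Barrier} with $S=\Sigma\cap\overline B_d(x)$. For a small constant $c$, the function $\omega-c|\cdot-x|^2$ is strictly plurisubharmonic near $S$. Its maximum over $S$ is attained in the open ball, contrary to Theorem \ref{MaxMain}.

Now suppose that $T_xY$ contains no complex line, and let $\rho_k$ be defining functions for $Y$. For small $\eps$, the function $\sum\rho_k^2-\eps|\cdot-x|^2$ is strictly plurisubharmonic near $x$. It has a local maximum on $\Sigma$ at $x$, which is again impossible.
\end{proof}

We also obtain interior estimates in terms of the critical norm.

\begin{cor}
Let $\Omega'\subset\subset\Omega\subset X$ and $k\ge2$. If $u$ solves \eqref{MA} in $\Omega$ and
$$\|u\|_{L^\infty(\Omega)}+\|\Delta u\|_{L^{n(n-1)}(\Omega)}\le C_0,$$
then $\|u\|_{C^k(\Omega')}$ is bounded in terms of $C_0,k,\Omega',\Omega,J,\chi,f$ and the metric.
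\end{cor}

\begin{proof}
By \eqref{Holder}, any sequence of such solutions has a subsequence $u_i$ that converges locally uniformly. The limit $u$ is a solution with $\Delta u\in L^{n(n-1)}$, so it is smooth by Theorem \ref{CritMain}.

Let $F(W,x)$ be the number $t$ such that $W-tI>0$ and $\det(W-tI)=f(x)^n$. This function is smooth and locally uniformly elliptic, and $v=u_i-u$ solves $F(\chi+Hu+Hv,x)=0$. Savin's theorem \cite{S} states that if zero solves such an equation in a ball, then viscosity solutions with sufficiently small supremum norm are uniformly bounded in $C^{2,\alpha}$ on a smaller ball. By Schauder theory the $u_i$ are bounded in $C^k(\Omega')$, and the estimate follows.
\end{proof}

\begin{rem}\label{Example}
Non-integrability never prevents singularities. Take $\chi=0$ and any embedded $J$-holomorphic disc. Choose local coordinates $(z,w)$ in which the disc is $\{z=0\}$ and $J$ is standard along it. On a small ball $B_\rho$ let
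$$v=|z|^\beta(1+|w|^2/\rho^2).$$
Near a point with $|z|=t>0$, the structure $J$ is standard up to $O(\rho)$ in $C^1$ in the coordinates $(z/t,w/\rho)$. Hence $Hv>0$ and $\det Hv\ge c\rho^{-2}$ off the disc. No $C^2$ function touches $v$ from above on the disc, so $v$ is a subsolution for small $\rho$.

By \cite{HL}, the Dirichlet problem in $B_\rho$ with boundary data $v$ has a solution $u\ge v$, and $u$ is subharmonic on $J$-holomorphic curves. Thus $u=0$ on the disc, while $u\ge|z|^{2-2/n}$. The part of the disc in $B_\rho$ therefore lies in $\Sigma$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{B} Z. B\l ocki, \emph{On the regularity of the complex Monge-Amp\`ere operator}, Contemp. Math. 222 (1999).

\bibitem{BD} Z. B\l ocki and S. Dinew, \emph{A local regularity of the complex Monge-Amp\`ere equation}, Math. Ann. 351 (2011).

\bibitem{Ca} L. Caffarelli, \emph{A localization property of viscosity solutions to the Monge-Amp\`ere equation and their strict convexity}, Ann. of Math. 131 (1990).

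\bibitem{CC} L. Caffarelli and X. Cabr\'e, \emph{Fully nonlinear elliptic equations}, Amer. Math. Soc. Colloq. Publ. 43, 1995.

\bibitem{CNS} L. Caffarelli, L. Nirenberg and J. Spruck, \emph{The Dirichlet problem for nonlinear second-order elliptic equations I}, Comm. Pure Appl. Math. 37 (1984).

\bibitem{CHS} H. Chen, J. Hu and L. Sheng, \emph{Pogorelov interior estimates and a Liouville theorem for the complex Monge-Amp\`ere equation}, arXiv:2609.18265.

\bibitem{CTW} J. Chu, V. Tosatti and B. Weinkove, \emph{The Monge-Amp\`ere equation for non-integrable almost complex structures}, J. Eur. Math. Soc. 21 (2019).

\bibitem{CM} T. Collins and C. Mooney, \emph{Dimension of the minimum set for the real and complex Monge-Amp\`ere equations in critical Sobolev spaces}, arXiv:1703.05257.

\bibitem{De} J.-P. Demailly, \emph{Regularization of closed positive currents of type $(1,1)$ by the flow of a Chern connection}, Aspects Math. E26, Vieweg, 1994.

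\bibitem{DHH} J. Deng, J. Hu, L. Huang, J. Liu, L. Sheng and X. Zhang, \emph{An optimal interior $C^{2,\beta}$ estimate for the complex Monge-Amp\`ere equation}, arXiv:2611.41865.

\bibitem{HL} F. R. Harvey and H. B. Lawson, \emph{Potential theory on almost complex manifolds}, Ann. Inst. Fourier 65 (2015).

\bibitem{HS} J. Hu and L. Sheng, \emph{Interior $C^2$ estimates and a Liouville theorem for the complex Monge-Amp\`ere equation under a quadratic lower bound}, arXiv:2610.28375.

\bibitem{I} H. Ishii, \emph{On the equivalence of two notions of weak solutions, viscosity solutions and distribution solutions}, Funkcial. Ekvac. 38 (1995).

\bibitem{IL} H. Ishii and P.-L. Lions, \emph{Viscosity solutions of fully nonlinear second-order elliptic partial differential equations}, J. Differential Equations 83 (1990).

\bibitem{JLZ} X. Jin, J. Liu and X. Zhang, \emph{Interior regularity of real and complex $k$-Hessian equations}, arXiv:2612.06142.

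\bibitem{Ki} C. O. Kiselman, \emph{Attenuating the singularities of plurisubharmonic functions}, Ann. Polon. Math. 60 (1994).

\bibitem{Kr} N. V. Krylov, \emph{Quasiderivatives and interior smoothness of harmonic functions associated with degenerate diffusion processes}, Electron. J. Probab. 9 (2004).

\bibitem{Ly} Y. Lyu, \emph{Interior $W^{2,p}$ regularity for the $k$-Hessian equation}, arXiv:2611.25242.

\bibitem{P} S. Pli\'s, \emph{The Monge-Amp\`ere equation on almost complex manifolds}, Math. Z. 276 (2014).

\bibitem{S} O. Savin, \emph{Small perturbation solutions for elliptic equations}, Comm. Partial Differential Equations 32 (2007).

\bibitem{TWWY} V. Tosatti, Y. Wang, B. Weinkove and X. Yang, \emph{$C^{2,\alpha}$ estimates for nonlinear elliptic equations in complex and almost complex geometry}, Calc. Var. Partial Differential Equations 54 (2015).

\bibitem{U} J. Urbas, \emph{Regularity of generalized solutions of Monge-Amp\`ere equations}, Math. Z. 197 (1988).

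\bibitem{WWZ} J. Wang, W. Wang and B. Zhou, \emph{Interior regularity of $W^{2,p}$ solutions to the complex Monge-Amp\`ere equation}, arXiv:2612.33541.

\bibitem{II} \emph{A new approach to interior estimates for fully nonlinear elliptic equations, II: Complex Monge-Amp\`ere equations}, preprint, arXiv:2612.40295.

\end{thebibliography}

\end{document}
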